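\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\title[Fast diffusion limit of the zero-range process]
{A short proof of the fast diffusion limit\\ of the zero-range process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez, Jara and Valentim showed that the symmetric unit-rate zero-range
process, with $n$ sites and of order $n^\alpha$ particles per site, converges in
the sense of relative entropy to a fast diffusion equation. We give a short,
self-contained proof, which needs no one-block estimate, spectral gap or
attractiveness. It also removes three restrictions: the exponent $\alpha>0$ is
arbitrary, the result holds at all times, and no stochastic domination is
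required of the initial law.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the microscopic origin of the \emph{fast diffusion equation}
\begin{equation}\label{fde}
\left\{
\begin{array}{l}
\partial_t u=-\partial_x^2(1/u),\\
u(0,\cdot)=u_0(\cdot)
\end{array}
\right.
\end{equation}
on the circle $\bb T=\bb R/\bb Z$. Its diffusion coefficient $u^{-2}$ is singular
at zero density. For particle models of other diffusion equations we refer to
\cite{EkhSep,GNS,KipLan}.

Hern\'andez, Jara and Valentim \cite{HJV} obtained \eqref{fde} from the zero-range
process on a ring of $n$ sites in which each occupied site sends a particle to each
neighbor at rate $n^{2+2\alpha}$, with of order $n^\alpha$ particles per site.
They compare the law of the process with a product of geometric distributions whose
means follow a discretization of \eqref{fde}. Their main result
\cite[Theorem 2.7]{HJV} says that if the relative entropy is $o(n)$ initially, then
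it remains $o(n)$ on some time interval $[0,T]$. It assumes that $0<\alpha<1$ and
that the initial law lies stochastically between two equilibrium measures.

The proof in \cite{HJV}, which is the only one we know of, follows Yau's method
\cite{Yau}. Most of the work goes into replacing the jump rate by a function of the
local density and controlling the resulting error. This takes a one-block estimate,
based on the Feynman--Kac formula and the spectral gap bound of \cite{Mor}, cutoffs
of small and large densities, based on attractiveness, large deviation bounds for
block averages, and regularity estimates for the discretized equation.

We prove the theorem without any such replacement. The relative entropy with respect
to a geometric product measure is an affine function of the mean density minus the
Shannon entropy, and we treat these two terms separately. For the density, we read
the occupation numbers as the gaps of an exclusion process. The height function of
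that process solves a \emph{linear} heat equation up to a small martingale, and a law
of large numbers follows from a variance bound. For the Shannon entropy only a lower
bound is needed. Completing a square bounds its growth in terms of the mean density
and of the probability that a site is occupied. We bound this probability by $1$.
In the limit nothing is lost, because at high density almost all sites are occupied.

The ingredients have well-known precedents. The correspondence between gaps and
zero-range particles is classical \cite{Kip}. It appears at high density in
\cite{HJVatlas}, and it is used to transfer hydrodynamic limits in \cite{ESZ}. Its
macroscopic counterpart is the linearization of \eqref{fde}, see \cite{BluKum}.
Fourier modes of height functions are used as eigenfunctions in \cite{Wil}. The
relation between local equilibrium and convergence of the specific entropy is
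studied in \cite{Kos}. Our bound on the entropy production is an instance of the
duality argument of Fathi and Simon \cite[Section 4.3]{FatSim}, who combine it with
a replacement lemma in order to treat the exclusion process. What we add is the
observation that, in the present scaling, these tools give the entropy estimate with
no replacement lemma at all. None of the results just mentioned is assumed below.

Section \ref{s2} contains the definitions and the statements. In Section \ref{s3} the
main theorem is deduced from two lemmas, which are proved in Sections \ref{s4} and
\ref{s5}. The convergence of the discretized equation is proved in Section \ref{s6},
and Section \ref{s7} discusses the scope of the argument.

\section{Notation and results}\label{s2}

\subsection{The model}

Fix $\alpha>0$. For $n\ge3$ put
\[
N=n^\alpha,\qquad \bb T_n=\bb Z/n\bb Z,\qquad \Omega_n=\{0,1,2,\dots\}^{\bb T_n}.
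\]
For $\eta,\zeta\in\Omega_n$, write $\zeta\sim\eta$ if $\zeta$ is obtained from $\eta$
by moving one particle to a neighboring site. This relation is symmetric. The
zero-range process $\{\eta^n_t;t\ge0\}$ is the Markov chain with generator
\[
\mc L_nf(\eta)=n^2N^2\sum_{\zeta\sim\eta}\{f(\zeta)-f(\eta)\}.
\]
It conserves the number of particles, and it is irreducible on each finite set
$\Omega_{n,k}=\{\eta;\sum_x\eta(x)=k\}$. Let $\mu^n_t$ be the law of $\eta^n_t$. For
$G:\bb T\to\bb R$, the empirical density and its mean are
\[
\pi^n_t(G)=\frac1{nN}\sum_{x\in\bb T_n}\eta^n_t(x)\,G\big(\tfrac xn\big),
\qquad m^n_t(G)=\bb E\,\pi^n_t(G).
\]
Functions on $\bb T$ and $\bb T_n$ are identified with periodic functions on $\bb R$
and $\bb Z$.

\subsection{Product measures and entropy}

For $v:\bb T_n\to(0,\infty)$, let $\nu^n_v$ be the product of geometric distributions
with means $Nv(x)$. Explicitly,
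\begin{equation}\label{nu}
-\log\nu^n_v(\eta)=\sum_{x\in\bb T_n}\Big\{\log\big(1+Nv(x)\big)
+\eta(x)\log\Big(1+\frac1{Nv(x)}\Big)\Big\}.
\end{equation}
The relative entropy and the Shannon entropy of probability measures on $\Omega_n$ are
\[
H(\mu|\nu)=\sum_\eta\mu(\eta)\log\frac{\mu(\eta)}{\nu(\eta)}\ge0,
\qquad \mc S(\mu)=-\sum_\eta\mu(\eta)\log\mu(\eta)\ge 0.
\]
If the number of particles has finite mean under $\mu$, then \eqref{nu} is
$\mu$-integrable. In that case $\mc S(\mu)$ is finite, by Gibbs' inequality, and
\begin{equation}\label{split}
H(\mu|\nu^n_v)=-\int\log\nu^n_v\,d\mu-\mc S(\mu).
\end{equation}
We will also use, at time zero only, the entropy inequality
\cite[Appendix 1.8]{KipLan}: for $f\ge0$ and $\delta>0$,
\begin{equation}\label{entineq}
\int f\,d\mu\le\frac1\delta\Big\{H(\mu|\nu)+\log\int e^{\delta f}d\nu\Big\}.
\end{equation}

\subsection{The discrete approximations}

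As in \cite{HJV}, the initial profile $u_0\in\mc C^2(\bb T)$ is strictly positive. Set
\[
a=\min u_0,\qquad b=\max u_0,\qquad M=\int_{\bb T}u_0(x)\,dx.
\]
Let $\Delta_nf(x)=n^2\{f(x+1)+f(x-1)-2f(x)\}$ and $\phi_n(v)=N^2v/(1+Nv)$. The
discretization of \eqref{fde} used in \cite{HJV} is
\begin{equation}\label{ode}
\tfrac d{dt}u^n_t(x)=\Delta_n\phi_n(u^n_t)(x),\qquad u^n_0(x)=u_0\big(\tfrac xn\big),
\qquad x\in\bb T_n.
\end{equation}

\begin{theorem}\label{t1}
Equation \eqref{fde} has a solution $u\in\mc C^{1,2}([0,\infty)\times\bb T)$, and
\eqref{ode} has a unique global solution. Both take values in $[a,b]$, and for every
$T<\infty$,
\[
\lim_{n\to\infty}\ \sup_{0\le t\le T}\ \max_{x\in\bb T_n}
\big|u^n_t(x)-u\big(t,\tfrac xn\big)\big|=0.
\]
\end{theorem}

\subsection{The hydrodynamic limit}

Write $\nu^n_t=\nu^n_{u^n_t}$. This is the main result.

\begin{theorem}\label{t2}
Let $\alpha>0$ and suppose that $H(\mu^n_0|\nu^n_0)=o(n)$. Then
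\[
\lim_{n\to\infty}\frac{H(\mu^n_t|\nu^n_t)}n=0\qquad\text{for every }t\ge0.
\]
\end{theorem}

Theorem \ref{t2} contains \cite[Theorem 2.7]{HJV}, and Theorem \ref{t1} extends
\cite[Theorem 2.3]{HJV} to all times.

\section{The relative entropy estimate}\label{s3}

Theorem \ref{t2} rests on two lemmas. The first holds for each fixed $n$ and says
that a change in the mean density forces the Shannon entropy to grow. We write
$G_s=G(s,\cdot)$.

\begin{lemma}\label{l1}
Suppose that $m^n_0(1)<\infty$. Then for every $t>0$ and
$G\in\mc C^1([0,t]\times\bb T)$,
\begin{multline}\label{prod}
\frac{\mc S(\mu^n_t)-\mc S(\mu^n_0)}n\ \ge\ 2m^n_t(G_t)-2m^n_0(G_0)\\
-\int_0^t\Big\{2m^n_s(\partial_sG_s)+\int_{\bb T}(\partial_xG_s)^2dx\Big\}ds.
\end{multline}
\end{lemma}

The second is the law of large numbers for the density.

\begin{lemma}\label{l2}
Suppose that $H(\mu^n_0|\nu^n_0)=o(n)$. Then for every $t\ge0$ and
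$G\in\mc C(\bb T)$,
\[
\lim_{n\to\infty}\bb E\,\Big|\pi^n_t(G)-\int_{\bb T}G(x)u(t,x)\,dx\Big|=0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}]
By conservation of particles and Lemma \ref{l2}, $m^n_t(1)=m^n_0(1)\to M$. We may
therefore assume that $m^n_t(1)\le M+1$ for all $n$ and $t$. Define
\[
\lambda=\frac1u,\qquad \Lambda(t)=\int_{\bb T}\log u(t,x)\,dx.
\]
Fix $t\ge0$. By Theorem \ref{t1}, uniformly in $x\in\bb T_n$,
\begin{align*}
\log\big(1+Nu^n_t(x)\big)&=\log N+\log u\big(t,\tfrac xn\big)+o(1),\\
N\log\Big(1+\frac1{Nu^n_t(x)}\Big)&=\lambda\big(t,\tfrac xn\big)+o(1).
\end{align*}
Insert this into \eqref{nu} and \eqref{split}. Since $m^n_t(\lambda_t)\to1$ by Lemma
\ref{l2}, we get
\[
\frac{H(\mu^n_t|\nu^n_t)}n=\log N+\Lambda(t)+1-\frac{\mc S(\mu^n_t)}n+o(1).
\]
Subtract the same identity at time $0$, where the left-hand side is $o(1)$:
\begin{equation}\label{balance}
\frac{H(\mu^n_t|\nu^n_t)}n
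=\Lambda(t)-\Lambda(0)-\frac{\mc S(\mu^n_t)-\mc S(\mu^n_0)}n+o(1).
\end{equation}

Now let $t>0$ and take $G=\lambda$ in Lemma \ref{l1}. From $u\lambda=1$ and
$\partial_su=-\partial_x^2\lambda$,
\[
\Lambda'(s)=-\int_{\bb T}u\,\partial_s\lambda\,dx
=\int_{\bb T}\lambda\,\partial_su\,dx=\int_{\bb T}(\partial_x\lambda)^2dx.
\]
By Lemma \ref{l2} and bounded convergence, the right-hand side of \eqref{prod} thus
tends to
\[
2-2-\int_0^t\{-2\Lambda'(s)+\Lambda'(s)\}\,ds=\Lambda(t)-\Lambda(0).
\]
Hence the upper limit of \eqref{balance} is at most $0$. As relative entropy is
non-negative, the theorem follows.
\end{proof}

\section{The entropy production}\label{s4}

\begin{proof}[Proof of Lemma \ref{l1}]
Write $\mu_s=\mu^n_s$, and assume first that $\mu_0$ is carried by a single set
$\Omega_{n,k}$. On this finite set $\mu_s$ is strictly positive for $s>0$, and
$\partial_s\mu_s=\mc L_n\mu_s$ because the rates are symmetric. Put
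\[
f_s(\eta)=\frac1N\sum_{x\in\bb T_n}\eta(x)\,G_s\big(\tfrac xn\big),
\]
so that $\int f_s\,d\mu_s=n\,m^n_s(G_s)$. With the notation
$\nabla f=f(\zeta)-f(\eta)$, summation by parts over $\Omega_{n,k}$ gives
\begin{equation}\label{sbp}
\frac d{ds}\mc S(\mu_s)-2\sum_\eta f_s(\eta)\,\partial_s\mu_s(\eta)
=\frac{n^2N^2}2\sum_\eta\sum_{\zeta\sim\eta}
\nabla\mu_s\,\big(\nabla\log\mu_s+2\nabla f_s\big).
\end{equation}
The logarithmic mean is at most the arithmetic mean. So for $p,q>0$ and $d\in\bb R$,
\[
(q-p)(\log q-\log p+2d)\ \ge\ \frac{2(q-p)^2}{p+q}+2d(q-p)\ \ge\ -\frac{p+q}2\,d^2.
\]
Apply this to each term of \eqref{sbp} and use the symmetry between $\eta$ and
$\zeta$. It shows that \eqref{sbp} is at least $-\int\Gamma_s\,d\mu_s$, where
\[
\Gamma_s(\eta)=\frac{n^2N^2}2\sum_{\zeta\sim\eta}(\nabla f_s)^2.
\]
Each bond $\{x,x+1\}$ contributes at most two terms to this sum. Together with the
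Cauchy--Schwarz inequality, this gives
\begin{equation}\label{gamma}
\Gamma_s(\eta)\le n^2\sum_{x\in\bb T_n}
\Big\{G_s\big(\tfrac{x+1}n\big)-G_s\big(\tfrac xn\big)\Big\}^2
\le n\int_{\bb T}(\partial_xG_s)^2dx.
\end{equation}
We have shown that for $s>0$,
\[
\frac1n\frac d{ds}\mc S(\mu_s)\ge
2\frac d{ds}\big[m^n_s(G_s)\big]-2m^n_s(\partial_sG_s)-\int_{\bb T}(\partial_xG_s)^2dx.
\]
Since $\mc S(\mu_s)$ is continuous at $s=0$, integration yields \eqref{prod}.

In general, write $\mu_s=\sum_kp_k\mu^{(k)}_s$, where $p_k=\mu_0(\Omega_{n,k})$ and
$\mu^{(k)}_s$ is the law at time $s$ given that there are $k$ particles. Then
\[
\mc S(\mu_s)=-\sum_kp_k\log p_k+\sum_kp_k\,\mc S(\mu^{(k)}_s).
\]
Both sums are finite because $\mc S(\mu_s)$ is, and the first does not depend on $s$.
So \eqref{prod} follows by averaging the inequalities for the $\mu^{(k)}_s$ with
weights $p_k$.
\end{proof}

\section{Height functions and the law of large numbers}\label{s5}

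Here we construct $u$ and prove Lemma \ref{l2}, whose hypothesis is in force
throughout the section. We express both $u$ and $\pi^n_t$ through height functions,
and then compare the Fourier coefficients of the two height functions.

\subsection*{The macroscopic height function}

Let $h_0:\bb R\to\bb R$ be the inverse of $x\mapsto M^{-1}\int_0^xu_0$, and write
$D=M^{-1}\partial_y$. Then $h_0\in\mc C^3$, $h_0(y+1)=h_0(y)+1$ and
$Dh_0=1/u_0(h_0)$. Let $h_t(y)$ be the solution of the heat equation
\begin{equation}\label{heat}
\partial_th=D^2h
\end{equation}
obtained by convolving $h_0$ with the Gaussian kernel. Convolution preserves the
relations $h_t(y+1)=h_t(y)+1$ and $1/b\le Dh_t\le1/a$. The functions $h$, $Dh$,
$D^2h=\partial_th$ and $D^3h=\partial_tDh$ are continuous on $[0,\infty)\times\bb R$.
By the inverse function theorem, the formula
\begin{equation}\label{lambda}
\lambda(t,h_t(y))=Dh_t(y)
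\end{equation}
defines a function $\lambda\in\mc C^{1,2}([0,\infty)\times\bb T)$ with values in
$[1/b,1/a]$.

\begin{lemma}\label{l3}
The function $u=1/\lambda$ solves \eqref{fde}, and for $G\in\mc C(\bb T)$,
\begin{equation}\label{macro}
\int_{\bb T}G(x)u(t,x)\,dx=M\int_0^1G(h_t(y))\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $u(0,\cdot)=u_0$. Below, $\lambda$ and its derivatives are evaluated at
$(t,h_t(y))$. Applying $D$ twice to \eqref{lambda} gives
\[
D^2h=\lambda\,\partial_x\lambda,\qquad
D^3h=\lambda(\partial_x\lambda)^2+\lambda^2\partial_x^2\lambda.
\]
Applying $\partial_t$ to \eqref{lambda} gives
$\partial_t\lambda+\partial_x\lambda\,D^2h=D^3h$. Therefore
\begin{equation}\label{lameq}
\partial_t\lambda=\lambda^2\partial_x^2\lambda,
\end{equation}
which is \eqref{fde} for $u=1/\lambda$. Formula \eqref{macro} is the substitution
$x=h_t(y)$, under which $u\,dx=M\,dy$.
\end{proof}

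\subsection*{The microscopic height function}

Let $X_t(0)$ be the number of jumps from site $1$ to site $0$ up to time $t$, minus
the number of jumps from $0$ to $1$. Define integers $X_t(j)$, $j\in\bb Z$, by
\[
X_t(j)-X_t(j-1)=\eta^n_t(j)+1.
\]
Then $X_t(j+n)=X_t(j)+L$, where $L=n+\sum_x\eta^n_0(x)$ is random but constant in time.

A jump from $x+1$ to $x$ adds $1$ to all the $X(j)$ with $j\equiv x$ modulo $n$, and a
jump from $x$ to $x+1$ subtracts $1$ from them. The other $X(j)$ do not change. The
first jump is possible exactly when $X(x+1)>X(x)+1$, and the second exactly when
$X(x-1)<X(x)-1$. In other words, the points $X(j)$ form an $L$-periodic exclusion
process, in which each point moves to each vacant neighboring integer at rate
$n^2N^2$. Its height function is
\[
h^n_t(y)=\frac jn\qquad\text{for }\ X_t(j-1)<Ly\le X_t(j).
\]
It is non-decreasing in $y$, and $h^n_t(y+1)=h^n_t(y)+1$. It takes the value $j/n$ on
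an interval of length $(\eta^n_t(j)+1)/L$, so the analogue of \eqref{macro} is
\begin{equation}\label{micro}
\pi^n_t(G)+\frac1{nN}\sum_{x\in\bb T_n}G\big(\tfrac xn\big)
=\frac L{nN}\int_0^1G(h^n_t(y))\,dy.
\end{equation}

\begin{lemma}\label{l4}
As $n\to\infty$, we have $\bb E\,|L/(nN)-M|\to0$ and
$\bb E\int_0^1|h^n_0-h_0|\,dy\to0$.
\end{lemma}

\begin{proof}
Under $\nu^n_0$ the variables $\xi_j=\eta(j)/N-u_0(j/n)$, $1\le j\le n$, are
independent and centered. They have uniformly exponential tails, since for $z\ge0$,
\[
\nu^n_0\big(\eta(j)\ge Nz\big)\le\Big(1-\frac1{1+Nb}\Big)^{Nz}\le e^{-z/(1+b)}.
\]
By Taylor's formula there are $C,\delta_0>0$, depending only on $b$, such that
$\int e^{\pm\delta\xi_j}d\nu^n_0\le e^{C\delta^2}$ for $0<\delta\le\delta_0$. Fix
$x\in[0,1]$. From \eqref{entineq} and $e^{|z|}\le e^z+e^{-z}$,
\[
\int\Big|\frac1n\sum_{1\le j\le nx}\xi_j\Big|\,d\mu^n_0
\le\frac{H(\mu^n_0|\nu^n_0)+\log2}{\delta n}+C\delta.
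\]
Let $n\to\infty$ and then $\delta\to0$. Since $N\to\infty$, we obtain
\[
\frac{X_0(\lfloor nx\rfloor)}{nN}\longrightarrow\int_0^xu_0=Mh_0^{-1}(x)
\qquad\text{in mean}.
\]
The case $x=1$ is the first assertion. It follows that
$X_0(\lfloor nx\rfloor)/L\to h_0^{-1}(x)$ in probability. Now $h^n_0(y)\le x$ if and
only if $y\le X_0(\lfloor nx\rfloor)/L$. Taking $x$ on either side of $h_0(y)$, we see
that $h^n_0(y)\to h_0(y)$ in probability for every $y\in(0,1)$. These values lie in
$[0,1]$, so bounded convergence gives the second assertion.
\end{proof}

\begin{lemma}\label{l5}
For every $t\ge0$, $\int_0^1|h^n_t-h_t|^2dy\to0$ in probability.
\end{lemma}

\begin{proof}
Condition on $\eta^n_0$, which fixes $L$. For $z\in\bb Z$, let $\sigma(z)=1$ if $z$ is
one of the points $X(j)$, and $\sigma(z)=0$ otherwise. If $z<Ly\le z+1$, then
$nh^n(y)$ is the label of the first point strictly to the right of $z$. It increases
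by $1$ when a point moves from $z+1$ to $z$, it decreases by $1$ under the opposite
move, and it is unaffected by other moves. Hence the drift of $h^n(y)$ is
\begin{multline}\label{drift}
nN^2\big\{\sigma(z+1)(1-\sigma(z))-\sigma(z)(1-\sigma(z+1))\big\}
=nN^2\{\sigma(z+1)-\sigma(z)\}\\
=n^2N^2\big\{h^n\big(y+\tfrac1L\big)+h^n\big(y-\tfrac1L\big)-2h^n(y)\big\}.
\end{multline}

For $k\in\bb Z$, let
\[
Z^n_t(k)=\int_0^1\big(h^n_t(y)-y\big)e^{-2\pi iky}dy
\]
be the Fourier coefficient of the periodic function $h^n_t(y)-y$, and define $Z_t(k)$
from $h_t$ in the same way. By \eqref{drift}, the drift of $Z^n(k)$ is
$-\gamma_nZ^n(k)$, where $\gamma_n=4n^2N^2\sin^2(\pi k/L)$. So
$e^{\gamma_ns}Z^n_s(k)$, $s\ge0$, is a martingale. Jumps occur at total rate at most
$2n^3N^2$. Each of them changes $h^n$ by $\pm1/n$ on an interval of length $1/L$ per
period, and so changes $Z^n(k)$ by at most $1/(nL)$. Bounding the quadratic variation
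of the martingale accordingly, we find
\begin{equation}\label{var}
\bb E\Big[\big|Z^n_t(k)-e^{-\gamma_nt}Z^n_0(k)\big|^2\,\Big|\,\eta^n_0\Big]
\le\frac{2n^3N^2t}{(nL)^2}=\frac{2t}n\Big(\frac{nN}L\Big)^2.
\end{equation}
By Lemma \ref{l4}, the right-hand side tends to $0$, $\gamma_n\to4\pi^2k^2/M^2$ and
$Z^n_0(k)\to Z_0(k)$, all in probability. The conditional Chebyshev inequality and
\eqref{heat} then give, for each $k$,
\[
Z^n_t(k)\longrightarrow e^{-4\pi^2k^2t/M^2}Z_0(k)=Z_t(k)\qquad\text{in probability}.
\]

For $k\ne0$, the numbers $2\pi ikZ^n_t(k)$ and $2\pi ikZ_t(k)$ are Fourier
coefficients of the probability measures $dh^n_t$ and $dh_t$ on $\bb T$. Thus
$|Z^n_t(k)-Z_t(k)|\le1/(\pi|k|)$, and by Parseval's identity, for every integer
$K\ge1$,
\[
\int_0^1|h^n_t-h_t|^2dy\le\sum_{|k|\le K}|Z^n_t(k)-Z_t(k)|^2+\frac1K.
\]
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
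The function $G$ is bounded and uniformly continuous on $\bb R$. By Lemma \ref{l5},
the uniformly bounded variables $\int_0^1G(h^n_t)\,dy$ converge in probability to
$\int_0^1G(h_t)\,dy$. By Lemma \ref{l4}, $L/(nN)\to M$ in mean. So the right-hand side
of \eqref{micro} converges in mean to \eqref{macro}. The second term on the left-hand
side of \eqref{micro} is at most $\|G\|_\infty/N$ in absolute value.
\end{proof}

\section{Convergence of the discrete approximations}\label{s6}

\begin{proof}[Proof of Theorem \ref{t1}]
The solution $u$ was constructed in Lemma \ref{l3}. By the Cauchy--Lipschitz theorem,
\eqref{ode} has a unique local solution. Put $w_t=1/(u^n_t+N^{-1})$. Then
$\phi_n(u^n_t)=N-w_t$, and \eqref{ode} becomes
\[
\tfrac d{dt}w_t=w_t^2\,\Delta_nw_t,
\]
the discrete version of \eqref{lameq}.

The maximum of finitely many $\mc C^1$ functions of $t$ is locally Lipschitz, and at
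almost every $t$ its derivative is that of any function attaining the maximum. Since
$\Delta_nw_t\le0$ at a maximum of $w_t$ and $\Delta_nw_t\ge0$ at a minimum,
$\max_xw_t(x)$ is non-increasing and $\min_xw_t(x)$ is non-decreasing. Hence
$a\le u^n_t\le b$, and the solution is global.

Fix $T$, and let $\lambda^n_t(x)=\lambda(t,x/n)$ and $d_t=w_t-\lambda^n_t$. By
\eqref{lameq},
\[
\tfrac d{dt}d_t=w_t^2\,\Delta_nd_t+(w_t+\lambda^n_t)(\Delta_n\lambda^n_t)\,d_t
+(\lambda^n_t)^2\big\{\Delta_n\lambda^n_t-\partial_x^2\lambda(t,\cdot/n)\big\}.
\]
The function $\partial_x^2\lambda$ is bounded and uniformly continuous on
$[0,T]\times\bb T$. So, uniformly in $t\le T$ and $x$, the coefficient of $d_t$ in the
second term is bounded by a constant $C$, and the third term is bounded by some
$r_n\to0$. The first term is non-positive at a maximum of $d_t$ and non-negative at a
minimum. Therefore $\frac d{dt}\|d_t\|_\infty\le C\|d_t\|_\infty+r_n$ for almost every
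$t\le T$. As $\|d_0\|_\infty\le1/(a^2N)$, Gronwall's inequality gives
\[
\sup_{t\le T}\|d_t\|_\infty\le e^{CT}\Big(\frac1{a^2N}+Tr_n\Big)\longrightarrow0.
\]
Finally, $|u^n_t(x)-u(t,x/n)|\le b(b+1)\|d_t\|_\infty+N^{-1}$.
\end{proof}

\section{Comments and generalizations}\label{s7}

The relation $N=n^\alpha$ was used only through $N\ge1$ and $N\to\infty$. Both theorems
therefore hold for any such sequence $N=N_n$, however slowly or quickly it grows. In
\cite{HJV} the condition $\alpha<1$ comes from the one-block estimate. Here the
dynamical error \eqref{var} is of order $1/n$ whatever the density.

The discretization \eqref{ode} enters Section \ref{s3} only through its uniform
convergence to $u$. The same proof gives Theorem \ref{t2} for the geometric product
measures with means $Nu(t,x/n)$, and for that version Section \ref{s6} is not needed.

The argument uses two special features of the model. The linear identity
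\eqref{drift} relies on nearest-neighbor jumps in dimension one, at a rate that is the
same for all occupied sites. The first inequality in \eqref{gamma} is asymptotically
sharp because empty sites are rare, which would not be the case for $\alpha=0$. In
particular we make no claim about the jump rates $k^\gamma$, $0<\gamma<1$, which are
proposed in \cite{HJV} as models for other fast diffusion equations.

\end{document}
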